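\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Deff}[The]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\err}{\mathrm{err}}
\newcommand{\CK}{\omega_1^{CK}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\title{\bf Omega Context Free Languages with Context Free Complements
Reach Every Hyperarithmetical Wadge Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finkel proved that some omega context free languages ($\om$-CFL) are Borel
sets of infinite rank, and later that every non null recursive ordinal is the rank of an
$\om$-CFL. We show that this remains true when the complement of the language is also
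required to be context free. More precisely, every $\Delta^1_1$ set is Wadge equivalent
to an $\om$-language $L$ such that both $L$ and its complement are accepted by B\"uchi
pushdown automata. The result is optimal, since every such $L$ is $\Delta^1_1$. In
particular the Borel ranks of these languages are exactly the non null recursive ordinals.
\end{abstract}

\tableofcontents

\section{Introduction}

The class of $\om$-regular languages is closed under complementation \cite{bu}. This
property is lost for the omega context free languages ($\om$-CFL) of Cohen and Gold
\cite{cg} and Linna \cite{lin}, which are accepted by non deterministic B\"uchi pushdown
automata. We call an $\om$-CFL \emph{complementable} when its complement is again an
$\om$-CFL. The languages of deterministic Muller pushdown automata are the basic
examples. They are topologically simple, being boolean combinations of $\bP^0_2$-sets
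\cite{eh}.

Lescow and Thomas \cite{lt} asked how complex the languages of non deterministic machines
can be. Finkel showed that there are $\om$-CFL of every finite Borel rank \cite{f01}, that
there are non Borel ones \cite{f03a}, and that there are Borel ones of infinite rank. The
last statement is the main theorem of \cite{f03b}. He then proved in \cite{f06} that every
Borel set in the effective class $\Si^1_1$ is Wadge equivalent to an $\om$-CFL, and even
to the language of a real time one counter automaton. This gives all non null recursive
ranks, and also some non recursive ones.

The constructions of \cite{f03b,f06} treat a language and its complement very
differently. A complicated set is coded by words whose correctness a pushdown automaton
cannot verify, and incorrect codes are added to the language, since the automaton can
guess the place of an error. An automaton for the complement would then have to verify
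correctness. In \cite{f03b}, for instance, it would have to check that four exponents are
equal.

For complementable $\om$-CFL the closest earlier result is in \cite{f05}. Serre \cite{ser}
had defined winning conditions for pushdown games of arbitrarily high finite Borel rank,
and Finkel proved that these conditions and their complements are non ambiguous $\om$-CFL.
To our knowledge no complementable $\om$-CFL of infinite rank was known. In the other
direction, a complementable $\om$-CFL is a $\Delta^1_1$ (hyperarithmetical) set, so that
its rank is a recursive ordinal.

We prove that this is the only restriction:
\begin{quote}
\emph{The Wadge degrees of complementable $\om$-CFL are exactly those of $\Delta^1_1$
sets. In particular, for every non null recursive ordinal $\alpha$ there is a
$\bS^0_\alpha$-complete $\om$-CFL whose complement is an $\om$-CFL.}
\end{quote}

The proof uses two known ideas. The first, due to Hartmanis \cite{har}, is to let two
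pushdown automata check alternate steps of a computation. The second is Finkel's method of
absorbing incorrect codes into the language without changing its Wadge degree
\cite{f03b,f06}. We add a coding for which the incorrect codes can be \emph{partitioned}
between the two automata, according to the parity of the first error.

Sections 2 and 3 collect what we need about $\om$-languages and topology. Section 4
studies an operation on sets which describes the effect of the incorrect codes on the
Wadge degree. Section 5 contains the construction and the main result,
Theorem~\ref{main}.

\section{$\om$-context free languages and rational functions}

We refer to \cite{ber,sta} for the basic theory. Alphabets are finite and have at least two
letters. The empty word is $\lambda$, and $u^R$ is the mirror image of a finite word $u$.
An $\om$-word is written $\sigma=\sigma(0)\sigma(1)\ldots$, and $\sigma[n]$ is its prefix
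of length $n$. The complement of $L\subseteq\Si^\om$ is $L^-=\Si^\om-L$.

A B\"uchi pushdown automaton (BPDA) is a non deterministic pushdown machine, possibly with
$\lambda$-transitions, together with a set of final states. It accepts $\sigma$ when some
run reads the whole of $\sigma$ and enters a final state infinitely often.

\begin{The}[\cite{cg,lin}]
An $\om$-language is accepted by a BPDA iff it is a finite union of sets $UV^\om$, where
$U$ and $V$ are context free finitary languages.
\end{The}

These $\om$-languages are the $\om$-CFL. By the theorem, they include the $\om$-regular
languages, and they are closed under finite union, under concatenation on the left by a
context free language, and under non erasing morphisms.

\begin{Deff}
An $\om$-CFL $L\subseteq\Si^\om$ is complementable iff $L^-$ is an $\om$-CFL.
\end{Deff}

A relation between finite words is \emph{rational} when it is accepted by a finite
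automaton whose transitions are labelled by pairs of words. A partial function is rational
when its graph is. Rational relations are closed under union, product, star, composition,
mirror image and restriction to regular sets, and the relation $\{(u,v)\mid u\neq v\}$ is
rational \cite{ber}. We shall use the following standard consequence.

\begin{Lem}\label{mirror}
Let $f$ be a rational function, $M$ a context free language and $Q$ a regular language.
The following languages, in which $u$ ranges over the domain of $f$ and $m$ over $M$, are
context free:
$$\{u\,m\,f(u)^R\},\qquad \{u^R\,m\,f(u)\},\qquad
\{u\,m\,v^R\mid v\in Q,\ v\neq f(u)\}.$$
\end{Lem}

\begin{proof}
Let $\rho$ be a rational relation. Take the states of an automaton for $\rho$ as
variables. Add a rule $q\to u\,q'\,v^R$ for each transition from $q$ to $q'$ labelled by
$(u,v)$, and a rule rewriting each final state into the axiom of a grammar for $M$. From
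the initial states this grammar generates $\{u\,m\,v^R\mid (u,v)\in\rho,\ m\in M\}$.
Apply this to the graph of $f$, to its mirror image, and to the rational relation
$\{(u,v)\mid v\in Q,\ v\neq f(u)\}$.
\end{proof}

\section{Topology}

The space $X^\om$ carries the Cantor topology, whose open sets are the sets $WX^\om$ with
$W\subseteq X^\star$. Its clopen sets are those for which $W$ can be chosen finite; they
are $\om$-regular. The Borel classes $\bS^0_\alpha$ and $\bP^0_\alpha$, for countable
$\alpha\geq1$, are defined as usual \cite{kec}. The \emph{rank} of a Borel set is the least
$\alpha$ such that the set is in $\bS^0_\alpha\cup\bP^0_\alpha$.

\begin{Deff}[\cite{wad}]
For $A\subseteq X^\om$ and $B\subseteq Y^\om$, write $A\leq_W B$ iff $A=f^{-1}(B)$ for
some continuous $f:X^\om\to Y^\om$. Write $A\equiv_W B$ iff $A\leq_W B$ and $B\leq_W A$,
and $A<_W B$ iff $A\leq_W B$ and $B\not\leq_W A$. The classes of $\equiv_W$ are the Wadge
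degrees.
\end{Deff}

A set is $\bS^0_\alpha$-\emph{complete} when the sets which reduce to it are exactly the
$\bS^0_\alpha$-sets, and similarly for $\bP^0_\alpha$. Rank and completeness depend only on
the Wadge degree.

\begin{The}[Wadge, Martin; see {\cite[21.15]{kec}}]\label{wf}
The relation $<_W$ is well founded on Borel sets.
\end{The}

We use the effective analytic sets in the following normal form \cite{sta}. A set
$S\subseteq X^\om$ is in $\Si^1_1$ iff there is a recursive set
$W\subseteq(X\times\{0,1\})^\star$ such that
\begin{equation}\label{nf}
x\in S\iff \exists x'\in\{0,1\}^\om\ \ (x,x')[n]\in W\mbox{ for infinitely many }n.
\end{equation}
Here $(x,x')$ is read as an $\om$-word over $X\times\{0,1\}$. The set $S$ is in
$\Delta^1_1$ iff both $S$ and $S^-$ are in $\Si^1_1$. The first non recursive ordinal is
denoted $\CK$. The next facts are classical; see \cite{mos,sta}, or
\cite[Section 3.1]{fsur}.

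\begin{The}\label{eff}\mbox{}
\begin{enumerate}
\item[(a)] Every $\om$-language accepted by a B\"uchi Turing machine, hence every
$\om$-CFL, is in $\Si^1_1$.
\item[(b)] Every $\Delta^1_1$ set is a Borel set of rank $<\CK$.
\item[(c)] For $1\leq\alpha<\CK$, the class $\Delta^1_1$ contains a
$\bS^0_\alpha$-complete set.
\end{enumerate}
\end{The}

The size of the alphabet will play no role:

\begin{Lem}\label{binary}
Every complementable $\om$-CFL is Wadge equivalent to a complementable $\om$-CFL over
$\{0,1\}$.
\end{Lem}

\begin{proof}
Let $L\subseteq\Si^\om$, where $\Si=\{a_0,\ldots,a_r\}$. Put $\psi(a_i)=1^i0$ for $i<r$ and
$\psi(a_r)=1^r$. Each binary $\om$-word has exactly one factorization into these words.
So the non erasing morphism $\psi$ is a homeomorphism from $\Si^\om$ onto $\{0,1\}^\om$,
and $\psi(L)^-=\psi(L^-)$.
\end{proof}

\section{The operation ``adding two exits''}

The following operation is a special case of the sum of sets of Wadge and Duparc
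\cite{wad,dup}, which is used for the same purpose in \cite{f06}.
Proposition~\ref{dicho} can be deduced from their description of the Borel degrees. We
give a direct proof, which needs no distinction between self dual and non self dual sets.

\begin{Deff}
Let $S\subseteq X^\om$, let $\oplus,\ominus$ be two new letters, and let
$X^\pm=X\cup\{\oplus,\ominus\}$. Then
$$S^\pm=S\ \cup\ X^\star\,{\oplus}\,(X^\pm)^\om\ \subseteq\ (X^\pm)^\om .$$
\end{Deff}

Clearly $S\leq_W S^\pm$, and $S^\pm$ is $\om$-regular whenever $S$ is.

For a non empty closed set $C\subseteq\Si^\om$ there is a map $r_C:\Si^\om\to C$ which is
the identity on $C$ and such that $r_C(\sigma)[n]$ depends only on $\sigma[n]$. To define
it, copy the next letter of $\sigma$ if the output then remains a prefix of a word of $C$,
and otherwise write the first letter of $\Si$ for which it does.

\begin{Lem}\label{exit}
Let $L\subseteq\Si^\om$, and let $C\subseteq\Si^\om$ be a non empty closed set such that
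$L-C$ and $L^--C$ are open. Let $S\subseteq X^\om$, and let $\varphi:C\to X^\om$ be
continuous with $\varphi^{-1}(S)=L\cap C$. Then $L\leq_W S^\pm$.
\end{Lem}

\begin{proof}
For $\sigma\notin C$, let $n(\sigma)$ be the length of the longest prefix of $\sigma$ which
is a prefix of a word of $C$. Define
$$f(\sigma)=\begin{cases}
\varphi(\sigma)&\mbox{if }\sigma\in C,\\
\varphi(r_C(\sigma))[n(\sigma)]\ {\oplus}^\om&\mbox{if }\sigma\in L-C,\\
\varphi(r_C(\sigma))[n(\sigma)]\ {\ominus}^\om&\mbox{if }\sigma\in L^--C.
\end{cases}$$
Then $L=f^{-1}(S^\pm)$, and $f$ is locally constant outside $C$. If $\sigma\in C$ and
$\tau[n]=\sigma[n]$, then $f(\tau)[n]=\varphi(r_C(\tau))[n]$. As $\varphi\circ r_C$ is
continuous, $f$ is also continuous at $\sigma$.
\end{proof}

In particular the operation is monotone:
\begin{equation}\label{mono}
A\leq_W B\quad\Longrightarrow\quad A^\pm\leq_W B^\pm .
\end{equation}
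Indeed, for $A\subseteq X^\om$, apply the lemma to $L=A^\pm$ and $C=X^\om$.

\begin{Lem}\label{boundary}
If $S\subseteq X^\om$ is not clopen, there is a set $S'\subseteq X^\om$ such that
$S'\leq_W S$ and $S\equiv_W (S')^\pm$.
\end{Lem}

\begin{proof}
The topological boundary $C$ of $S$ is closed and non empty. Put $S'=r_C^{-1}(S)$, so that
$S'\leq_W S$. Lemma~\ref{exit}, with $\varphi$ the inclusion of $C$ into $X^\om$, gives
$S\leq_W(S')^\pm$.

For $u\in X^\star$ let $\bar u$ be the common prefix of length $|u|$ of the words
$r_C(ux)$, $x\in X^\om$. It is a prefix of a boundary point. Hence we may choose
$x_u^\oplus\in S$ and $x_u^\ominus\notin S$, both beginning with $\bar u$. Define $f$ on
$(X^\pm)^\om$ by $f(x)=r_C(x)$ for $x\in X^\om$, and by $f(u\,s\,\tau)=x_u^s$ for
$u\in X^\star$ and $s\in\{\oplus,\ominus\}$. Then $f(\sigma)[n]$ depends only on
$\sigma[n]$, and $f^{-1}(S)=(S')^\pm$.
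\end{proof}

\begin{Pro}\label{dicho}
Let $S$ be a Borel set. Then $S\equiv_W S^\pm$, or $S$ is Wadge equivalent to an
$\om$-regular language.
\end{Pro}

\begin{proof}
Otherwise Theorem~\ref{wf} provides a $<_W$-minimal counterexample $S$. It is not clopen,
so Lemma~\ref{boundary} gives a Borel set $S'\leq_W S$ with $S\equiv_W(S')^\pm$. If
$S\leq_W S'$, then $S^\pm\leq_W(S')^\pm\equiv_W S$ by (\ref{mono}), which is excluded.
Thus $S'<_W S$. It follows that $S'$ is not a counterexample, and that
$S'\not\equiv_W(S')^\pm$. So $S'\equiv_W R$ for some $\om$-regular $R$. By (\ref{mono}),
$S\equiv_W R^\pm$. As $R^\pm$ is $\om$-regular, this is a contradiction.
\end{proof}

\section{Complementable $\om$-CFL of every hyperarithmetical degree}

Fix two $\Si^1_1$ sets $S_0,S_1\subseteq X^\om$, given as in (\ref{nf}) by recursive sets
$W_0,W_1\subseteq Y^\star$, where $Y=X\times\{0,1\}$. In the end we shall take
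$S_1=S_0^-$. Throughout the section $p$ ranges over $\{0,1\}$.

Here is the plan. We insert fixed finite words $z_0,z_1,\ldots$, called zones, between the
letters of an $\om$-word. They carry the information with which a pushdown automaton can
test membership in $S_p$. The automaton for $S_p$ takes on trust each zone whose index has
parity $p$, and uses it to check the next zone. It may therefore overlook a first error in
a zone of parity $p$, and we make it accept \emph{all} words with such a first error. To do
so it must detect that $z_{k+2}$ is wrong after having used $z_k$ to check $z_{k+1}$. This
will be possible because a zone is a whole history of a computation, and one of its
configurations is not needed for the check.

\subsection*{The coding}

Fix a recursive injection $\nu:\{0,1\}\times Y^\star\to\mathbb N$. An \emph{entry} is a word
$$e(i,a,\varepsilon,j)=[\,I^i\,\langle a,\varepsilon\rangle\,I^j\,]
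\qquad (i,j\in\mathbb N,\ a\in X,\ \varepsilon\in\{0,1\}),$$
where the two square brackets, $I$ and the $\langle a,\varepsilon\rangle$ are new letters.
The \emph{table} $t_n$ is the concatenation, in lexicographic order, of the entries
$$e\big(\nu(p,w),\,a,\,\varepsilon,\,\nu(p,w\cdot(a,b))\big)
\qquad (p\in\{0,1\},\ w\in Y^n,\ (a,b)\in Y),$$
where $\varepsilon=1$ if $w\cdot(a,b)\in W_p$, and $\varepsilon=0$ otherwise.

\begin{Lem}\label{tables}
A word $x\in X^\om$ is in $S_p$ iff there are sequences $(i_n)$ and $(\varepsilon_n)$ such
that $i_0=\nu(p,\lambda)$, each $e(i_n,x(n),\varepsilon_n,i_{n+1})$ is an entry of $t_n$,
and $\varepsilon_n=1$ for infinitely many $n$.
\end{Lem}

\begin{proof}
As $\nu$ is injective, an induction on $n$ shows that the first two conditions hold iff
there is $x'\in\{0,1\}^\om$ such that, for all $n$, we have $i_n=\nu(p,(x,x')[n])$, and
$\varepsilon_n=1$ exactly when $(x,x')[n+1]\in W_p$. Now apply (\ref{nf}).
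\end{proof}

The map $n\mapsto t_n$ is recursive. So there is a deterministic Turing machine with one
tape, infinite to the right, which runs forever from the blank tape and has the following
property. It is in a distinguished state $q_*$ exactly at certain times $m_0<m_1<\cdots$,
and at time $m_n$ its head is on the first cell and its tape holds $t_n$, followed by
symbols other than square brackets.

Let $d_m$ be the configuration at time $m$, written as the content of the first $m+1$ cells
with the state inserted before the scanned cell. Thus $|d_m|=m+2$. Let $\Ga$ consist of the
tape symbols, the states and a new letter $\diamond$; we take $\Ga$ disjoint from $X$.
There is a total rational function $\theta:\Ga^\star\to\Ga^\star$ with
$\theta(d_m)=d_{m+1}$. On the regular set of words which represent a configuration where
a move is possible, it appends a blank and rewrites the state and its neighbours. On the
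other words it is the identity.

We slow this computation down by a factor two, so that both automata will see each table.
Define a total rational function $T$ on $\Ga^\star$ by $T(w\diamond)=\theta(w)$, and
$T(w)=w\diamond$ when $w$ does not end with $\diamond$. Put $c_k=T^k(d_0)$. Then
$c_{2m}=d_m$ and $c_{2m+1}=d_m\diamond$. Consequently:
\begin{enumerate}
\item[(C1)] The words $c_k$ are pairwise distinct.
\item[(C2)] The word $c_{2m+p}$ begins with $q_*$ iff $m=m_n$ for some $n$. In that case
the entries which are factors of $c_{2m+p}$ are exactly the entries of $t_n$.
\end{enumerate}

Let $\#$ and $\$$ be new letters, and let $\Si=X\cup\Ga\cup\{\#,\$\}$. Put
$\Lambda=(\Ga^\star\#)^\star$ and $\Lambda_1=\Lambda-\{\lambda\}$. Define rational
functions $F$ on $\Lambda$ and $G$ on $\Lambda_1$ by
\begin{align*}
F(w_1\#\cdots w_r\#)&=T(w_1)\#\cdots T(w_r)\#\,c_0\#&&(r\geq0,\ w_i\in\Ga^\star),\\
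G(w\#u)&=F(u)&&(w\in\Ga^\star,\ u\in\Lambda).
\end{align*}
The \emph{histories} $g_k$ and the \emph{zones} $z_k$ are
$$g_{-1}=\lambda,\qquad g_k=c_k\#c_{k-1}\#\cdots c_0\#,\qquad z_k=g_k\,\$\,g_k^R
\qquad(k\geq0).$$
Thus $z_k$ begins with $c_k\#$, ends with $\#c_k^R$, and contains no letter of $X$.
Moreover:
\begin{enumerate}
\item[(C3)] $F(g_{k-1})=g_k$ for all $k\geq0$.
\item[(C4)] The fixed points of $G$ are exactly the words $g_r$, $r\geq0$.
\end{enumerate}
For (C4), note that $G$ fixes $w_r\#\cdots w_0\#$ iff $w_0=c_0$ and $w_{i+1}=T(w_i)$ for
all $i<r$.

\begin{Deff}
For $y\in X^\om$ let
$$h(y)=z_0\,y(0)\,z_1\,y(1)\,z_2\,y(2)\cdots\qquad\mbox{and}\qquad
\pi(y)=y(2m_0+1)\,y(2m_1+1)\cdots .$$
The set of correct codes is $C=h(X^\om)\subseteq\Si^\om$.
\end{Deff}

The map $h$ is a homeomorphism from $X^\om$ onto the closed set $C$. Let $P_0=\{\lambda\}$
and $P_{k+1}=P_k\,z_k\,X$. Each $P_k$ is a finite set of words of equal length, and $C$ is
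the intersection of the decreasing sequence of clopen sets $P_k\Si^\om$. For
$\sigma\notin C$, let $\err(\sigma)$ be the unique $k$ such that
$\sigma\in P_k\Si^\om-P_{k+1}\Si^\om$. Put
$$O_p=\{\sigma\in\Si^\om-C\mid \err(\sigma)\equiv p\pmod 2\}.$$
The sets $O_0$ and $O_1$ are open, and $\Si^\om$ is the disjoint union of $C$, $O_0$ and
$O_1$.

\subsection*{Sharing out the incorrect codes}

For $a,b\in X$ let
$$K_{a,b}=\{\,u\,\$\,v^R\ a\ F(v)\,\$\,F^2(u)^R\ b\ \mid\ u,v\in\Lambda\,\}.$$
This language is context free, by Lemma~\ref{mirror} applied first to the factor
$v^R\,a\,F(v)$ and then to the function $F^2=F\circ F$. Hence so are
$$K=\bigcup_{a,b\in X}K_{a,b}\qquad\mbox{and}\qquad V=\Ga^\star\,\#\,K .$$
We call the words of $V$ \emph{segments}. A segment contains exactly two letters of $X$,
the second of which is its last letter. No condition is put on the word of $\Ga^\star$
which precedes its first $\#$.

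\begin{Lem}\label{segment}
Let $k\geq0$ and $a\in X$. The segments beginning with $z_k\,a$ are exactly the words
$z_k\,a\,z_{k+1}\,b$ with $b\in X$. In particular $P_{p+2m}\subseteq P_pV^m$ for all
$m\geq0$.
\end{Lem}

\begin{proof}
Consider a segment $w\#\,u\,\$\,v^R\,a'\,F(v)\,\$\,F^2(u)^R\,b$. It begins with $z_k\,a$
iff $a'=a$ and $w\#u\,\$\,v^R=g_k\,\$\,g_k^R$, that is, iff $a'=a$, $w=c_k$, $u=g_{k-1}$
and $v=g_k$. For these values, (C3) gives $F(v)=F^2(u)=g_{k+1}$.
\end{proof}

\begin{Lem}\label{trust}
Let $\sigma=s\,\tau\in\Si^\om-O_p$, where $s\in P_pV^m$. Then $s\in P_{p+2m}$, and $\tau$
begins with a word of $z_{p+2m}X$. Consequently $P_pV^\om\subseteq C\cup O_p$.
\end{Lem}

\begin{proof}
Put $k=p+2m$. The assertion about $\tau$ follows from $s\in P_k$. Indeed, if it failed we
would have $\err(\sigma)=k$, hence $\sigma\in O_p$.

We prove $s\in P_k$ by induction on $m$. The case $m=0$ is trivial. For $m>0$ write
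$s=s's''$ with $s'\in P_pV^{m-1}$ and $s''\in V$. By the induction hypothesis,
$s'\in P_{k-2}$ and $s''\tau$ begins with $z_{k-2}\,a$ for some $a\in X$. Since $s''$
contains a letter of $X$ and $z_{k-2}$ does not, $s''$ itself begins with $z_{k-2}\,a$.
Lemma~\ref{segment} gives $s\in P_k$.

Finally, a word of $P_pV^\om-O_p$ has a prefix in $P_{p+2m}$ for every $m$, so it is in $C$.
\end{proof}

A word which fails to begin with the expected zone either begins with no zone at all, or
begins with a zone of the wrong index. The next lemma deals with the first case.

\begin{Lem}\label{nozone}
The set $N=\Si^\om-\bigcup_{r\geq0}z_r\,X\,\Si^\om$ is an $\om$-CFL.
\end{Lem}

\begin{proof}
The language $Z=\{u\,\$\,v^R\mid u,v\in\Lambda_1\}$ is regular and contains all zones. By
(C4), a word $u\,\$\,v^R$ of $Z$ is a zone iff $v=u$ and $v=G(u)$. So the words of $Z$
which are not zones form the language
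$$J=\{u\,\$\,v^R\mid u,v\in\Lambda_1,\ v\neq u\}\ \cup\
\{u\,\$\,v^R\mid u,v\in\Lambda_1,\ v\neq G(u)\},$$
which is context free by Lemma~\ref{mirror}. An $\om$-word has at most one prefix in $ZX$.
Hence $N=(ZX\Si^\om)^-\cup JX\Si^\om$, and the first of these two sets is $\om$-regular.
\end{proof}

For the second case we use the unconstrained first word of a segment. Let
$$H=\{\,w\,\#\,\kappa\,u\,\#\,v^R\,a\ \mid\ w,v\in\Ga^\star,\ v\neq T^2(w),\ \kappa\in K,\
u\in(\Si-X)^\star,\ a\in X\,\}.$$
This language is context free, by Lemma~\ref{mirror} with $f=T^2$, $Q=\Ga^\star$ and
$M=\#K(\Si-X)^\star\#$. We come to the main step of the proof.

\begin{Pro}\label{errors}
Both $O_0$ and $O_1$ are $\om$-CFL. More precisely,
$$O_p=\big(P_p\Si^\om-P_{p+1}\Si^\om\big)\ \cup\ P_pV^\star N\ \cup\ P_pV^\star H\,\Si^\om .$$
\end{Pro}

\begin{proof}
The right hand side is an $\om$-CFL, so it suffices to prove the equality.

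Let $\sigma\in O_p$. If $\err(\sigma)=p$, then $\sigma$ is in the first set. Otherwise
$\err(\sigma)=k+2$, where $k=p+2m$ and $m\geq0$. Then
$$\sigma=s\;z_k\,a\,z_{k+1}\,b\;\tau,\qquad s\in P_k,\quad a,b\in X,\quad
\tau\notin z_{k+2}X\Si^\om .$$
By Lemma~\ref{segment}, $s\in P_pV^m$ and $z_k\,a\,z_{k+1}\,b=c_k\#\kappa$ for some
$\kappa\in K$. If $\tau\in N$, then $\sigma\in P_pV^\star N$. If not, $\tau$ begins with
$z_r\,a'$ for some $a'\in X$ and some $r\neq k+2$. Write $z_r=u\#c_r^R$. By (C1) we have
$c_r\neq c_{k+2}=T^2(c_k)$. Therefore $c_k\#\kappa\,z_r\,a'\in H$, and
$\sigma\in P_pV^\star H\Si^\om$.

Now let $\sigma\notin O_p$. It is not in the first set, by the definition of $O_p$. It is
not in $P_pV^\star N$, by Lemma~\ref{trust}. Suppose that
$$\sigma=s\;w\#\kappa\;u\#v^R\,a\;\tau,$$
where $s\in P_pV^m$ and $w,\kappa,u,v,a$ are as in the definition of $H$. Put $k=p+2m$.
Lemma~\ref{trust}, applied to the prefix $s$, shows that $s$ is followed by $z_k$. Hence
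$w=c_k$. The same lemma, applied to the prefix $s\,w\#\kappa\in P_pV^{m+1}$, shows that
this prefix is followed by a word of $z_{k+2}X$. As $u\#v^R$ contains no letter of $X$, we
get $u\#v^R=z_{k+2}$. Hence $v=c_{k+2}=T^2(w)$, contrary to the definition of $H$.
\end{proof}

\subsection*{Reading the correct codes}

\begin{Pro}\label{data}
There is an $\om$-CFL $D_p\subseteq C\cup O_p$ such that $D_p\cap C=h(\pi^{-1}(S_p))$.
\end{Pro}

\begin{proof}
A word $\sigma\in P_pV^\om$ has a unique factorization $\sigma=s\,s_0\,s_1\cdots$ with
$s\in P_p$ and $s_m\in V$, since the cuts are determined by the letters of $X$. Let $w_m$
be the part of $s_m$ before its first $\#$. Let $a_m$ be the second letter of $X$ in $s_m$
if $p=0$, and the first one if $p=1$. Define $D_p$ as the set of those
$\sigma\in P_pV^\om$ for which there are $j_m\in\mathbb N$ and $\eta_m\in\{0,1\}$,
$m\geq0$, such that:
\begin{enumerate}
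\item[(i)] $j_0=\nu(p,\lambda)$, and $\eta_m=1$ for infinitely many $m$;
\item[(ii)] if $w_m$ does not begin with $q_*$, then $j_{m+1}=j_m$ and $\eta_m=0$;
\item[(iii)] if $w_m$ begins with $q_*$, then $e(j_m,a_m,\eta_m,j_{m+1})$ is a factor of
$w_m$.
\end{enumerate}
By Lemma~\ref{trust}, $D_p\subseteq C\cup O_p$.

We describe a BPDA which accepts $D_p$. It reads a word of the finite set $P_p$ and pushes
$I^{\nu(p,\lambda)}$ onto its bottom symbol. Then it repeats the following round, which
reads one segment.
\begin{enumerate}
\item It guesses $a,b\in X$ and keeps them in its finite control. Put $\hat a=b$ if $p=0$,
and $\hat a=a$ if $p=1$.
\item It reads a word $w\#$ with $w\in\Ga^\star$. If $w$ does not begin with $q_*$, the
stack is left unchanged. Otherwise the automaton must choose a factor
$[\,I^i\langle\hat a,\varepsilon\rangle I^j\,]$ of $w$. It pops one $I$ for each letter of
$I^i$, checks that only the bottom symbol remains, and pushes one $I$ for each letter of
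$I^j$. If $\varepsilon=1$, it passes through a final state on reading
$\langle\hat a,\varepsilon\rangle$. Final states are entered at no other time.
\item It pushes a marker and, above this marker, simulates a pushdown automaton for
$K_{a,b}$. When that automaton accepts, it pops the stack down to and including the marker.
\end{enumerate}
A round contains at most one visit to a final state, so an accepting run completes
infinitely many rounds. For such a run, let $I^{j_m}$ be the word above the bottom symbol
at the start of round $m$, and let $\eta_m$ be the number of visits to a final state in
this round. Then (i)--(iii) hold. Conversely, sequences satisfying (i)--(iii) provide the
choices of an accepting run. So $D_p$ is an $\om$-CFL.

Now let $\sigma=h(y)$. By Lemma~\ref{segment}, $\sigma\in P_pV^\om$, with
$$s_m=z_{2m+p}\ y(2m+p)\ z_{2m+p+1}\ y(2m+p+1).$$
Thus $w_m=c_{2m+p}$, and $a_m=y(2m+1)$ for both values of $p$. By (C2), condition (ii)
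applies unless $m=m_n$ for some $n$. For $m=m_n$, condition (iii) says that
$e(j_m,\pi(y)(n),\eta_m,j_{m+1})$ is an entry of $t_n$. Hence, with $i_n=j_{m_n}$ and
$\varepsilon_n=\eta_{m_n}$, conditions (i)--(iii) amount to those of Lemma~\ref{tables}
for $x=\pi(y)$. Therefore $h(y)\in D_p$ iff $\pi(y)\in S_p$.
\end{proof}

\begin{The}\label{pair}
The sets
$$L_p=O_p\cup h(\pi^{-1}(S_p))\qquad(p=0,1)$$
are $\om$-CFL, and $S_p\leq_W L_p\leq_W S_p^\pm$. If $S_1=S_0^-$, then $L_1=L_0^-$.
\end{The}

\begin{proof}
By Proposition~\ref{data}, $L_p=O_p\cup D_p$. This is an $\om$-CFL by
Propositions~\ref{errors} and~\ref{data}. If $S_1=S_0^-$, the two sets $h(\pi^{-1}(S_p))$
partition $C$. As $O_0$ and $O_1$ partition $\Si^\om-C$, we then have $L_1=L_0^-$.

For $x\in X^\om$, let $\iota(x)$ be the word which has the letter $x(n)$ at position
$2m_n+1$ for every $n$, and a fixed letter of $X$ at all other positions. Then
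$\pi(\iota(x))=x$, so the continuous map $h\circ\iota$ reduces $S_p$ to $L_p$.

Finally, the sets $L_p-C=O_p$ and $L_p^--C=O_{1-p}$ are open. Lemma~\ref{exit}, with
$\varphi=\pi\circ h^{-1}$, gives $L_p\leq_W S_p^\pm$.
\end{proof}

The main result follows.

\begin{The}\label{main}
For every $\Delta^1_1$ set $S\subseteq X^\om$ there is an $\om$-language
$L\subseteq\{0,1\}^\om$ such that $L\equiv_W S$ and both $L$ and $L^-$ are omega context
free. Conversely, every complementable $\om$-CFL is a $\Delta^1_1$ set. Thus the
complementable $\om$-CFL and the $\Delta^1_1$ sets have the same Wadge degrees.
\end{The}

\begin{proof}
The set $S$ is Borel by Theorem~\ref{eff}(b). If it is Wadge equivalent to an $\om$-regular
language, this language is a complementable $\om$-CFL of the required degree. Otherwise
$S\equiv_W S^\pm$ by Proposition~\ref{dicho}. Theorem~\ref{pair}, applied to $S_0=S$ and
$S_1=S^-$, then gives a complementable $\om$-CFL $L_0$ with
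$S\leq_W L_0\leq_W S^\pm\leq_W S$. In both cases Lemma~\ref{binary} reduces the alphabet to
$\{0,1\}$. The converse is Theorem~\ref{eff}(a), applied to the language and to its
complement.
\end{proof}

\begin{Cor}
For every ordinal $\alpha$ with $1\leq\alpha<\CK$, the space $\{0,1\}^\om$ is the disjoint
union of a $\bS^0_\alpha$-complete $\om$-CFL and a $\bP^0_\alpha$-complete $\om$-CFL. The
Borel ranks of complementable $\om$-CFL are exactly these ordinals $\alpha$.
\end{Cor}

\begin{proof}
Combine Theorem~\ref{main} with Theorem~\ref{eff}(b) and (c).
\end{proof}

\section{Concluding remarks and further work}

Theorem~\ref{main} determines the topological complexity of the complementable $\om$-CFL.
Together with \cite{f06} it gives the following picture. The Wadge degree of a Borel set
contains an $\om$-CFL iff it contains a $\Si^1_1$ set, and it contains an $\om$-CFL with
context free complement iff it contains a $\Si^1_1$ set with $\Si^1_1$ complement.

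The construction of Theorem~\ref{pair} is effective: both automata can be computed from
algorithms deciding $W_0$ and $W_1$, and the reduction $h\circ\iota$ is computable. Since
$\Delta^1_1$ is closed under computable preimages, the $\Delta^1_1$ sets are exactly the
preimages of complementable $\om$-CFL under total computable maps.

Two natural refinements are not settled here. The automata of \cite{f06} have a single
counter, whereas ours use the full pushdown store to compare histories. The finite rank
languages of \cite{f05} and their complements are non ambiguous, whereas our automata may
have many accepting runs on an incorrect code. We do not know whether an infinite Borel
rank can be reached when a language and its complement are both accepted by one counter
automata, or when both are accepted by non ambiguous pushdown automata.

\end{document}
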